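# Undirected three-commodity flows: one forbidden minor, and integrality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the undirected networks with three commodities in which the cut condition guarantees a multiflow. They are exactly those that exclude one six-vertex minor, Papernov's bad $K_4$. In these networks, every Eulerian instance satisfying the cut condition has an integral multiflow. For three commodities, this proves a conjecture of Chakrabarti, Fleischer and Weibel without its planarity hypothesis, and it answers the half-integrality question of Chekuri, Shepherd and Weibel. Three commodities was the first open case of both problems.

## 1. Introduction

A *pair* $(G,H)$ consists of an undirected supply multigraph $G=(V,E)$ and a demand multigraph $H$ on $V$. The edges of $H$ are the *commodities*. A *weighting* assigns capacities $u\ge0$ to the supply edges and demands $d\ge0$ to the commodities. It satisfies the *cut condition* if
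$$\sigma(X):=u(\delta_G(X))-d(\delta_H(X))\ge0\qquad\text{for all }X\subseteq V.$$
It is *Eulerian* if $u$ and $d$ are integral and $\sigma(\{v\})$ is even for every vertex $v$.

A *multiflow* routes all demands along paths within the capacities. The pair is *cut-sufficient* if every weighting satisfying the cut condition has a multiflow. A *minor* of a pair is obtained by deleting edges and isolated vertices and by contracting supply edges. Demand edges may not be contracted.

The *bad $K_4$* is the pair on $p,a,a',b,b',q$ with supply edges
$$pa,\quad pa',\quad ab,\quad ab',\quad a'b,\quad a'b',\quad bq,\quad b'q$$
and commodities $pq$, $aa'$, $bb'$.

### Two open problems

**Forbidden minors.** Chakrabarti, Fleischer and Weibel [1, Conjecture 6.1] conjectured that a pair with planar $G$ is cut-sufficient unless it has an odd spindle or the bad $K_4$ as a minor. Odd spindles have at least four commodities. For three commodities, the conjecture therefore says that the bad $K_4$ is the only planar obstruction.

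**Integrality.** Nagamochi and Ibaraki [7] proved that cut-sufficient *directed* pairs have integral multiflows for all integral weightings satisfying the cut condition. This fails in undirected graphs. Chekuri, Shepherd and Weibel [2, Section 1] asked whether undirected cut-sufficiency always gives *half-integral* multiflows.

### Previous results

With two commodities, the cut condition is always sufficient [5], and Eulerian instances can be routed integrally [14]. The demand graphs for which this holds in every supply graph are $K_4$, $C_5$ and the unions of two stars [6, 11, 15]. This leaves three disjoint commodities as the first unresolved case. There, feasibility alone gives no bound on the denominators that a multiflow may need [6].

Exact characterizations were known when $G$ is series-parallel [1] and when $H$ is complete on the terminals [8]. Sufficient conditions include several planar classes [9, 10, 16], most recently the stellar-planar instances of Poremba and Shepherd [12].

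Geelen and Guenin [4] proved sufficiency and Eulerian integrality when $G+H$, signed by its demand edges, has no odd-$K_5$ minor. This condition is not necessary, even for three commodities. For example, take commodities $s_it_i$ and supply edges $xy$, $xs_i$, $yt_i$, $t_is_{i+1}$ for $i\in\mathbb Z_3$. This pair has an odd-$K_5$ minor, but no bad $K_4$ minor, since its supply graph is series-parallel.

Debgupta, Skutella and Warode [3] recently settled the first nontrivial directed case, which has two commodities. They do not study the undirected problem.

### The new result

**Theorem.** *For an undirected pair $(G,H)$ with at most three commodities, the following are equivalent.*

1. *The pair is cut-sufficient.*
2. *The pair has no bad $K_4$ minor.*
3. *Every Eulerian weighting satisfying the cut condition has an integral multiflow.*
4. *Every integral weighting satisfying the cut condition has a half-integral multiflow.*

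The supply graph is arbitrary. The theorem settles both problems for three commodities. We do not settle them for four or more.

**Corollary.** *Cut-sufficiency of undirected three-commodity pairs can be decided in polynomial time. If such a pair is not cut-sufficient, its flow-cut gap is at least $5/4$. This is witnessed by demands $2,1,1$ and capacities in $\{0,1,4\}$.*

In contrast, recognition is coNP-complete for directed pairs with two commodities [3].

### Method and credit

Our proof resembles that of [3] in outline. One takes a minimal integral certificate of failure and removes one unit of it. Minimality shows how that unit interacts with the rest. One then contracts a path running across commodities to expose the forbidden minor.

In [3] the unit removed is a layer of a length function. Here it is a path of a routing, which also gives integrality. Our cross-commodity paths come from a reachability argument, as in the cross-reachability lemma of [3].

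The device of overloading one edge by two units, and the plan of Sections 3 and 4, are due to Geelen and Guenin [4]. Their proof may contract demand edges, and it ends with an odd $K_5$. We give a version that contracts only supply edges, and then find a bad $K_4$ by a new argument in Sections 5 and 6. Sections 3–6 use only flow decomposition and Menger's theorem.

## 2. The easy implications

A pair has a bad $K_4$ minor exactly when it has a *model*
$$(V_p;\ V_a,V_{a'};\ V_b,V_{b'};\ V_q).$$
This is a list of six disjoint vertex sets, each connected in $G$, joined by supply edges and commodities as in the bad $K_4$. Throughout, "adjacent" and "connected" refer to supply edges.

**$(1)\Rightarrow(2)$.** Give the bad $K_4$ unit capacities, demand $2$ on $pq$, and demand $1$ on $aa'$ and $bb'$. This weighting is Eulerian and has total demand $4$, so a violated cut would have capacity at most $2$. The only such nontrivial cuts are $\delta(p)$ and $\delta(q)$, and each has demand $2$. Thus the cut condition holds.

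Any multiflow uses total capacity at least $2\cdot3+2+2=10$, while only $8$ is available. So the capacities must be scaled by at least $5/4$.

Given a model, put capacity $4$ on a spanning tree of each of its six sets. Put capacity $1$ on one edge for each of the eight adjacencies, and $0$ elsewhere. The cut condition still holds, and every multiflow projects to the minor. So the same bound applies.

**$(3)\Rightarrow(4)$.** Double the weighting.

**$(4)\Rightarrow(1)$.** The weightings satisfying the cut condition form a rational polyhedral cone, which is generated by integral vectors. Nonnegative combinations of routable weightings are routable.

The corollary follows from the theorem, the weighting above, and the polynomial-time algorithm for fixed rooted minors [13].

It remains to prove $(2)\Rightarrow(3)$. We allow commodities whose ends coincide, so we may assume that there are exactly three commodities.

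## 3. A minimal counterexample

Suppose that a pair without a bad $K_4$ minor has an Eulerian weighting that satisfies the cut condition but has no integral multiflow. Choose it with $|E|$ minimum, and then with the total demand minimum. Then $E\ne\emptyset$, there are no supply loops, and all capacities are positive.

Fix an edge $e=xy$. By minimality, the instance obtained by contracting $e$ has an integral multiflow. This lifts to $G$ if $u_e$ is at least the total demand. We may therefore increase $u_e$ in steps of two until the following holds: the instance has no integral multiflow, but it has one if $u_e$ is increased by two more.

Regard every edge other than $e$ as a bundle of parallel unit-capacity edges. A *near-routing* is a family of paths, one for each unit of demand, that are edge-disjoint outside $e$ and use $e$ at most $u_e+2$ times. Near-routings exist, and each of them uses $e$.

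A set $X$ *cuts* the edges of $\delta(X)$. For a path $P$, let $\operatorname{ex}_X(P)$ be the number of its edges cut by $X$, minus one if $X$ separates its ends. This is a nonnegative even integer. It is zero exactly when $X$ cuts at most one edge of $P$.

Given a near-routing $\mathcal P$, let $r$ be the vector of unused capacities, with $e$ given capacity $u_e+2$. By the Eulerian condition, $r(\delta(X))$ is even for every $X$. Moreover,
$$\sigma(X)=\sum_{P\in\mathcal P}\operatorname{ex}_X(P)+r(\delta(X))-2\cdot[e\in\delta(X)].\tag{1}$$

**Lemma 1.** *Let $P$ be a path of a near-routing that uses $e$. There is a set $X$ with $y\in X$ and $x\notin X$ such that $r(\delta(X))=0$ and $X$ cuts every other path of the near-routing at most once.*

*Proof.* Subtract $P$ from the capacities and one unit from the demand of its commodity. The new weighting is nonnegative and Eulerian, and it has no integral multiflow. By minimality it violates the cut condition. So $\sigma(X)-\operatorname{ex}_X(P)<0$ for some $X$. By (1),
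$$\sum_{P'\ne P}\operatorname{ex}_X(P')+r(\delta(X))<2\cdot[e\in\delta(X)].$$
The terms on the left are nonnegative and even. Hence they all vanish, and $X$ cuts $e$. Complement $X$ if necessary. ∎

In particular $r_e=0$, so every near-routing uses $e$ exactly $u_e+2\ge3$ times.

Choose a near-routing of minimum total length, and three of its paths $P_1,P_2,P_3$ through $e$. Write $P_i=S_i\,e\,T_i$, where $S_i$ runs from $s_i$ to $x$ and $T_i$ runs from $y$ to $t_i$. Different $P_i$ may belong to the same commodity.

Let $\mathcal Q$ be the family of paths that avoid $e$. Let $R$ consist of the unused edges, together with the edges other than $e$ of any further paths through $e$. Call a set $X$ *admissible* if

- $y\in X$ and $x\notin X$;
- $X$ cuts no edge of $R$;
- $X$ cuts each member of $\mathcal Q$ at most once.

Form a digraph $D$ by directing each $T_i$ from $y$ to $t_i$, directing each $S_i$ from $s_i$ to $x$, and adding a *demand arc* from $t_i$ to $s_i$. Thus $D$ is the union of three arc-disjoint directed $y$–$x$ paths $C_1,C_2,C_3$.

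Call any directed $y$–$x$ path in $D$ a *route*. Call a directed path $F$ in $D$ *private* if some admissible set cuts no supply arc of $D$ outside $F$.

**Lemma 2.** *The following hold.*

- **(S1)** *No $S_i$ meets any $T_j$, and $D$ is acyclic.*
- **(S2)** *Every admissible set cuts a supply arc of $D$.*
- **(S3)** *Every route is private.*

*Proof.* Given $i$ and $j$, choose $k\notin\{i,j\}$. The set given by Lemma 1 for $P_k$ contains $T_j$ and avoids $S_i$. So these two paths are disjoint.

A directed cycle of $D$ would therefore lie within $\bigcup S_i$ or within $\bigcup T_i$. Deleting it and decomposing the remaining flow would give a shorter near-routing. This proves (S1).

An admissible set that cuts no supply arc of $D$ has $\sigma(X)=-2$ by (1). This proves (S2).

Let $F$ be a route. Since $D$ is acyclic, its remaining arcs decompose into two routes. Each of the three routes contains exactly one demand arc, and replacing that arc by $e$ gives a path for the corresponding commodity. We obtain a near-routing with the same $\mathcal Q$ and $R$. Lemma 1 now shows that $F$ is private. ∎

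## 4. Making the three paths disjoint

From now on we forget the weighting. A *system* consists of

- a three-commodity pair without a bad $K_4$ minor;
- a supply edge $e=xy$ and a set $R$ of supply edges;
- a family $\mathcal Q$ of walks, each joining the ends of a commodity;
- three paths $P_i=S_i\,e\,T_i$, edge-disjoint outside $e$, each joining the ends of a commodity;

such that (S1)–(S3) hold. Admissible sets and $D$ are defined as above. The definition is symmetric under exchanging $x$ with $y$ and the $S_i$ with the $T_i$, which complements the admissible sets.

We will contract supply edges, never identifying $x$ with $y$. The admissible sets after a contraction correspond to the earlier admissible sets that cut no contracted edge.

Choose a system in which $D$ has as few arcs as possible.

**Lemma 3.** *Let $w\ne x$ lie on at least two of the $S_i$, and let $D_w$ be the union of their portions $S_i[w,x]$. If only two contain $w$, assume that the third meets $D_w$ only in $x$. Then every directed $w$–$x$ path in $D$ is private.*

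*Proof.* By acyclicity and the hypothesis, $D_w$ contains every arc leaving $w$ and every arc incident with $V(D_w)\setminus\{w,x\}$. So any directed $w$–$x$ path $F$ lies in $D_w$. The other arcs of $D_w$ form one or two directed $w$–$x$ paths.

Suppose that $F$ is not private. Contract the arcs of $D_w$ outside $F$, which identifies $w$ with $x$. Shorten each $S_i$ through $w$ to $S_i[s_i,w]$. The new digraph is obtained by removing the arcs of $D_w$ and identifying the two sinks $w$ and $x$. So (S1) still holds.

An admissible set violating (S2) in the new system would show that $F$ was private. So (S2) holds.

Each new route is either an old route using no arc of $D_w$, or becomes an old route when $F$ is appended. A set witnessing that this old route is private cuts no contracted edge. So (S3) holds.

We have found a smaller system, a contradiction. ∎

**Lemma 4.** *After contracting supply edges and enlarging $R$, and up to symmetry, there are three paths $S_i\,e\,T_i$ joining the ends $s_i,t_i$ of commodities, and admissible sets $X_1,X_2,X_3$, with the following properties.*

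**(a)** *For $j\ne i$, the set $X_i$ avoids $S_j$ and contains $T_j$.*

**(b)** *No admissible set avoids $A:=\bigcup_iV(S_i)$ and contains $B:=\bigcup_iV(T_i)$.*

**(c)** *For some $I\in\{\emptyset,\{2,3\},\{1,2,3\}\}$, the paths with $i\in I$ belong to one commodity $f$, and have $t_i=y$ and a common end $s_i=s\ne x$. The other paths belong to distinct commodities, different from $f$ if $I\ne\emptyset$.*

**(d)** *The three paths have no common vertices other than $x$, $y$ and, for those indexed by $I$, the vertex $s$.*

*Proof.* In each case below we select three private paths, called *branches*, and contract some arcs of $D$ outside them. The supply parts of the branches become the new $S_i$ and $T_i$.

Let $X_i$ witness that branch $i$ is private. Add to $R$ all remaining supply arcs of $D$ outside the branches. The $X_i$ cut no contracted edge and remain admissible. Then (a) holds, and (b) follows from (S2). So it suffices to arrange (c) and (d).

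Suppose first that the $C_i$ are internally disjoint. Take them as the branches, with $I=\emptyset$. If two belonged to the same commodity, its ends would be $x$ and $y$. Those routes would have no supply arcs, contradicting (S2) and (S3).

Otherwise, some vertex outside $\{x,y\}$ lies on two of the $C_i$. By symmetry, assume that there is such a vertex in $\bigcup S_i$. If some vertex outside $\{x,y\}$ lies on all three, choose the symmetry so that one of those lies in $\bigcup S_i$.

Let $v\ne x$ be the last vertex, in a topological order of $D$, that lies on at least two of the $S_i$. The inner vertices of the portions $S_i[v,x]$ lie on no other $C_j$. Each portion is private by Lemma 3.

If $v$ lies on all three $S_i$, take these portions as the branches and contract $S_1[s_1,v]$ and $T_1$. This gives $I=\{1,2,3\}$.

So let $v$ lie on $S_2$ and $S_3$ only. Take $S_2[v,x]$ and $S_3[v,x]$ as branches 2 and 3, and let $D'$ be $D$ without their arcs. Let $z$ be the last vertex other than $x$ common to all the $C_i$. By our choice of symmetry, either $z=y$ or $z\in\bigcup S_i$.

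No vertex other than $z$ lies on all of $C_1[z,x]$, $C_2[z,v]$ and $C_3[z,v]$. By Menger's theorem, $D'$ contains a directed $z$–$x$ path $F$ and a directed $z$–$v$ path $F'$ that share only $z$. Take $F$ as branch 1.

- If $z=y$, then $F$ is private by (S3). Contract the supply arcs of $F'$, so that its commodity joins $v$ to $y$. The commodity of $F$ is different, since the two demand arcs have different heads. This gives $I=\{2,3\}$.
- If $z\ne y$, then $F$ is private by Lemma 3. Contract $F'$, $S_1[s_1,z]$ and $T_1$. This gives $I=\{1,2,3\}$. ∎

## 5. Types and cross-commodity paths

Fix the structure of Lemma 4. The *type* of a vertex is the string in $\{0,1\}^3$ recording its membership in $X_1,X_2,X_3$. A star denotes an arbitrary bit. Let $\varepsilon_i$ be the type with a single $1$, in position $i$, and let $\bar\varepsilon_i$ be its complement.

The vertex $x$ has type $000$, as does $s$ when $I\ne\emptyset$. The vertex $y$ has type $111$. Put
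$$A_i=V(S_i)\setminus\{x,s\},\qquad B_i=V(T_i)\setminus\{y\},$$
omitting $s$ if $I=\emptyset$. These six sets are disjoint and have the following properties.

- Vertices of $A_i$ have type $000$ or $\varepsilon_i$. Vertices of $B_i$ have type $111$ or $\bar\varepsilon_i$.
- A nonempty $A_i$ is connected and adjacent to $x$. It contains $s_i$ if $i\notin I$.
- A nonempty $B_i$ is connected, adjacent to $y$, and contains $t_i$.
- If $i\in I$, then $B_i=\emptyset$. Also $A_i$ is nonempty, by (a) and (b), and is adjacent to $s$.

Call a type *mixed* if it is neither $000$ nor $111$. Contract every edge whose ends have the same mixed type, and discard loops. Each mixed type occurs in at most one of the six sets. So the sets remain disjoint, and the listed properties and Lemma 4(b) survive.

Each coordinate changes at most once along a walk of $\mathcal Q$. Vertices of equal type are therefore consecutive on the walk. After the contraction we have:

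> **(W)** No edge joins two vertices of the same mixed type. A walk of $\mathcal Q$ has at most one vertex of each mixed type.

An *orientation* specifies a first and a last end for each commodity. Given an orientation, direct the walks of $\mathcal Q$ accordingly, and give the edges of $R$ both directions. A *link* is a directed path from $B$ to $A$ in this digraph, with no inner vertex in $A\cup B$.

**Lemma 5.** *Every orientation has a link.*

*Proof.* Otherwise, the set $Z$ of vertices reachable from $B$ avoids $A$. It cuts no edge of $R$. No directed walk leaves $Z$, so it cuts each member of $\mathcal Q$ at most once. Thus $Z$ is admissible, contradicting Lemma 4(b). ∎

A coordinate *drops* along an arc if it changes from $1$ to $0$. No coordinate changes along $R$. So coordinate $i$ can drop only on a walk of a commodity whose first end lies in $X_i$ and whose last end does not. We call a member of $\mathcal Q$ that belongs to commodity $k$ a *$k$-walk*.

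**Lemma 6.** *Let $i\ne j$. Suppose that coordinate $i$ never drops, and that coordinate $j$ drops only on $k$-walks. Let $L$ be a link starting in $X_i\cap X_j$. Then $L$ lies in $X_i$ and ends at a vertex of $A_i$ of type $\varepsilon_i$. This vertex is joined to the last end of $k$ by a path within $X_i\setminus X_j$.*

*Proof.* The link cannot leave $X_i$, and $A\cap X_i$ consists of vertices of $A_i$ of type $\varepsilon_i$. Consider the last arc of $L$ on which coordinate $j$ drops. After that arc, both $L$ and the $k$-walk containing the arc stay within $X_i\setminus X_j$. ∎

## 6. Finding the minor

We find a model of the bad $K_4$ for each value of $I$. This contradiction will complete the proof.

### 6.1. The case $I=\emptyset$

The three commodities are $s_it_i$. Orient each from $s_i$ to $t_i$, and let $L$ be a link.

On commodity $i$, only coordinate $i$ can drop. This requires $s_i$ to have type $\varepsilon_i$ and $t_i$ to have type $\bar\varepsilon_i$.

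Suppose that coordinate $i$ drops on an arc $vw$ of $L$. Since $v\notin A$ and $w\notin B$, property (W) shows that $v$ does not have type $\varepsilon_i$ and $w$ does not have type $\bar\varepsilon_i$. Hence, for some $j\ne i$, the walk containing this arc is exactly
$$s_i,\ v,\ w,\ t_i,\qquad\text{with types}\quad\varepsilon_i,\ \ \varepsilon_i+\varepsilon_j,\ \ \varepsilon_j,\ \ \bar\varepsilon_i.\tag{2}$$

In particular, $L$ cannot leave type $111$, so it never visits that type. It therefore starts at a type with two ones, and a coordinate drops on its first arc $vw$. Permute the indices so that $v$ has type $110$ and $w$ has type $010$. Then $v\in B_3$. By (2), $v$ is adjacent to $s_1\in A_1$, and $w$ is adjacent to $t_1\in B_1$.

Let $K$ be the maximal subpath of $L$ that starts at $w$ and stays in $X_2$. If $K$ reaches the end of $L$, it ends in $A_2$. Otherwise coordinate 2 drops on the next arc, and by (2) the last vertex of $K$ is adjacent to $s_2\in A_2$.

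In both cases, $A_2\ne\emptyset$, the set $K\cup A_2$ is connected, and $K$ meets $A\cup B$ only within $A_2$. Thus
$$(A_1;\ \ \{x\}\cup A_3,\ B_3;\ \ \{y\}\cup B_2,\ K\cup A_2;\ \ B_1)$$
is a model.

### 6.2. Preparation for the other two cases

Now let $I\supseteq\{2,3\}$. We always orient $f$ from $s$ to $y$, so no coordinate drops on $f$. We name a second commodity $g$, with ends $g_0$ of type $*00$ and $g_1$ of type $*11$.

If $I=\{2,3\}$, take $g_0=s_1$ and $g_1=t_1$.

If $I=\{1,2,3\}$, then $B=\{y\}$. For each pair $\{i,j\}$, some commodity joins $X_i\setminus X_j$ to $X_j\setminus X_i$. Otherwise we could orient the commodities so that neither coordinate drops, and no link could reach $A$. Commodity $f$ serves none of the three pairs, so one of the other two commodities serves two pairs. Call it $g$. After permuting indices, its ends $g_0$ and $g_1$ have types $100$ and $011$.

In both cases, let $h$ be the third commodity. Orient $g$ from $g_0$ to $g_1$. Every link starts in $X_2\cap X_3$ and ends outside it. So for each orientation of $h$, coordinate 2 or 3 drops on $h$. Consequently, $h$ has an end $h_2$ of type $*10$ and an end $h_3$ of type $*01$.

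By the symmetry between indices 2 and 3, assume that
$$\text{the first coordinate of }h_3\text{ is at most that of }h_2.\tag{3}$$

Let $K_2$ be the component containing $h_2$ in the supply subgraph induced by the types $*10$. Define $K_3$ likewise from $h_3$ and the types $*01$. Lemma 6, applied to the two orientations of $h$, shows that $K_j$ meets $A_j$. Thus
$$M_2=A_2\cup K_2,\qquad M_3=A_3\cup K_3$$
are connected. They are disjoint from each other and from $\{x,y,s\}\cup A_1\cup B_1$.

Finally, let $L$ be a link for the orientation $g_0\to g_1$, $h_3\to h_2$. It lies in $X_2$ and ends at a vertex $a_2\in A_2$ of type $010$. On $L$, coordinate 3 drops only on $h$-walks. By (3), coordinate 1 drops only on $g$-walks.

### 6.3. The case $I=\{2,3\}$

Let $zw$ be the first arc of $L$ on which coordinate 3 drops. Let $Z$ be the portion of type $*11$ of the $h$-walk containing this arc. It ends at $z$ and is adjacent to both $K_2$ and $K_3$.

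Let $N$ be the union of $Z$ and the part of $L$ up to $z$. This set is connected, meets $B$, and contains only types $*11$. If $y\notin N$, then $N$ meets $B_1$, and
$$(\{s\};\ \ M_2,\ M_3;\ \ \{x\}\cup A_1,\ N\cup B_1;\ \ \{y\})$$
is a model. So assume that $y\in N$.

As in (2), an arc of $L$ on which coordinate 1 drops goes from type $110$ to type $010$. Its tail is adjacent to $s_1$ and its head to $t_1$. Hence $L$ can leave type $111$ only on an $h$-walk, entering type $110$. By (3) and (W), the vertex it enters is $h_2$.

There is a $y$–$z$ path $Y$ all of whose vertices have type $111$. Indeed, if $y\in Z$, this follows from (3). Otherwise $L$ starts at $y$, and it cannot leave type $111$ before $z$.

It follows that $w=h_2$ has type $110$. After $w$, the link cannot visit type $111$, because it could not leave again. So coordinate 1 drops on the next arc $ww'$. Thus $s_1\in A_1$ is adjacent to $h_2$, and $t_1$, of type $011$, is adjacent to $w'$.

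Take a $y$–$t_1$ path within $\{y\}\cup B_1$, remove $t_1$, and add the vertices of $Y$. Call the resulting connected set $Y'$. The subpath $L[w',a_2]$ lies in $X_2$ and avoids $B$, $h_2$ and all vertices of type $111$. Therefore
$$(A_1;\ \ \{x\}\cup M_3,\ \{h_2\};\ \ Y',\ L[w',a_2]\cup A_2\cup\{s\};\ \ \{t_1\})$$
is a model.

### 6.4. The case $I=\{1,2,3\}$

It suffices to find disjoint connected sets $P,Q,U,U'$, avoiding $x,y,s$, such that

- $P,U,U'$ contain $A_1,A_2,A_3$ in some order;
- $Q$ is adjacent to both $U$ and $U'$;
- one of $g,h$ joins $P$ to $Q$, and the other joins $U$ to $U'$.

Then $(P;\ \{s\},\{x,y\};\ U,U';\ Q)$ is a model. We abbreviate it as $[P,Q\mid U,U']$.

**Subcase A: $h_2$ and $h_3$ have the same first coordinate.**

Coordinate 1 is constant on $h$-walks. Apply Lemma 6 with $g_0\to g_1$ and each orientation of $h$. We obtain a path $J_2$ from $g_1$ to $A_2$ within the types $01*$, and a path $J_3$ from $g_1$ to $A_3$ within the types $0{*}1$. By their types, $J_2$ avoids $M_3$ and $J_3$ avoids $M_2$.

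Suppose that $g_0\in A_1$. For $j=2,3$, take the part of $J_j$ before its first vertex in $M_j$, and let $Q$ be the union of these two parts. Then $[A_1,Q\mid M_2,M_3]$ is a model.

Suppose that $g_0\notin A_1$. Take a link $L'$ for the orientation $g_1\to g_0$, $h_3\to h_2$. It lies in $X_1$ and ends at a vertex $a_1\in A_1$ of type $100$.

A coordinate drops on the last arc of $L'$. This arc is not on a $g$-walk, by (W) and $a_1\ne g_0$. So it is on an $h$-walk, which must be
$$h_3,\ a_1,\ h_2,\qquad\text{with types }101,\ 100,\ 110.$$

We claim that $g_0$ is adjacent to $h_3$. Let $v$ precede $h_3$ on $L'$.

- If coordinate 2 drops on $vh_3$, this arc lies on a $g$-walk, whose next vertex is $g_0$.
- Otherwise $v$ has type $100$, and a coordinate drops on the arc of $L'$ entering $v$. That arc is not on an $h$-walk, since its tail would then be $h_3$. So it is on a $g$-walk, and $v=g_0$.

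This proves the claim. Reversing $h$ shows in the same way that $g_0$ is adjacent to $h_2$. Hence
$$[A_2\cup J_2,\ \{g_0\}\mid A_1\cup\{h_2\},\ M_3]$$
is a model.

**Subcase B: $h_3$ has type $001$ and $h_2$ has type $110$.**

By (3), this is the only remaining possibility. The situation is symmetric under exchanging coordinates 1 and 3, together with $g_0\leftrightarrow h_3$ and $g_1\leftrightarrow h_2$.

The link $L$ starts at $y$. By (W), whenever it leaves type $111$, it enters $g_1$ or $h_2$. By symmetry, assume that the last vertex of $L$ in $\{g_1,h_2\}$ is $h_2$. We take $K_3$ and $M_3$ with respect to this labelling.

After $h_2$, the link visits neither $g_1$ nor type $111$. Its next vertex $w$ therefore has type $010$, and $g_0,h_2,w,g_1$ is a $g$-walk. Put
$$W=L[w,a_2]\cup A_2\cup\{g_1\}.$$
This set is connected and avoids $h_2$ and $y$. Its vertices outside $A_2$ lie in $X_2$. The vertex $h_2$ is adjacent to both $W$ and $g_0$.

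Apply Lemma 6 twice more.

- A link $L'$ for $g_1\to g_0$, $h_3\to h_2$ lies in $X_1$ and ends at some $a_1\in A_1$ of type $100$. There is a path $J$ from $a_1$ to $g_0$ within the types $10*$.
- A link $L''$ for $g_0\to g_1$, $h_2\to h_3$ lies in $X_3$ and ends at some $a_3\in A_3\cap K_3$ of type $001$.

If $g_0\in A_1$, then $[M_3,\{h_2\}\mid A_1,W]$ is a model.

If $h_3\in A_3$, then $[A_3,\{h_2\}\mid A_1\cup J,W]$ is a model.

Suppose that neither holds. By (W), the last arc of $L'$ is not on a $g$-walk. So it is on an $h$-walk, and the vertex after $a_1$ on that walk is $h_2$.

Similarly, the last arc $va_3$ of $L''$ is on a $g$-walk. Its tail $v$ has type $101$, so $v\in K_3$ and $v$ is adjacent to $g_0$. Hence
$$[W,\ \{g_0\}\mid A_1\cup\{h_2\},\ M_3]$$
is a model.

Every case gives a bad $K_4$ minor. This contradiction proves $(2)\Rightarrow(3)$, and the theorem follows. ∎
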